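# Irreducible representations, prime ideals and the radical of the plactic algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple modules and the prime ideals of the plactic algebra of every finite rank over every field. Over an algebraically closed field, simple modules correspond to words without repeated letters, with a nonzero scalar attached to each maximal decreasing run. We also determine the minimal prime ideals and prove that the Jacobson radical is nilpotent.

## 1. Introduction

The plactic monoid $\mathrm{Pl}_n$ is generated by $[n]=\{1,\dots,n\}$ subject to the Knuth relations
$$acb=cab\quad(a\le b<c),\qquad bac=bca\quad(a<b\le c).$$
Let $\Bbbk$ be a field and $R=\Bbbk[\mathrm{Pl}_n]$. This algebra is graded by the *weight* $\operatorname{wt}x=(|x|_1,\dots,|x|_n)$, where $|x|_h$ counts the letters $h$ in $x$.

### Previous results

The simple modules, prime ideals and radical of $R$ have been studied one rank at a time.

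* Cedó and Okniński [CO] showed that $R$ is semiprimitive for $n\le3$, not prime for $n\ge3$, and not semiprime for $n\ge4$.
* For $n=3$, Kubat and Okniński [KO1] found the two minimal primes and, over uncountable algebraically closed fields, the simple modules.
* For $n=4$, Cedó, Kubat and Okniński [CKO] constructed families of simple modules, some of them non-monomial, and proved that the radical is nilpotent.

Results in all ranks are known for the related Chinese algebras [JO, KO2]. For plactic algebras, to my knowledge, the simple modules and primes had not been classified for any $n\ge4$, and nilpotency of the radical was open for $n\ge5$.

### New results

The *hull* of a nonempty set $B\subseteq[n]$ is the interval $[\min B,\max B]$. A *heap* on $A\subseteq[n]$ is an ordered set partition $\sigma=(B_1,\dots,B_d)$ of $A$, taken up to swaps of adjacent blocks with disjoint hulls. Put
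$$Z_\sigma=\Bbbk[t_B^{\pm1}:B\text{ a block of }\sigma].$$

Suppose first that $A=[n]$. Call a word $x$ *$\sigma$-balanced* if it satisfies two conditions.

1. Letters in the same block occur equally often in $x$.
2. Whenever $p<q$ are consecutive elements of a block $B$,
$$\sum_{h=p}^{q-1}\big(|x_h|_h-|x_h|_{h+1}\big)\le0$$
for all prefixes $x_p,\dots,x_{q-1}$ of $x$ subject to the following constraints. For $p<h<q$, we require $|x_h|\le|x_{h-1}|$ if the block of $h$ precedes $B$, and $|x_h|\ge|x_{h-1}|$ if it follows $B$.

Set $\varphi_\sigma(x)=\prod_Bt_B^{|x|_{\min B}}$ if $x$ is balanced, and $\varphi_\sigma(x)=0$ otherwise. For general $A$, identify $A$ with $[\,|A|\,]$ in increasing order, and let $\varphi_\sigma$ vanish on words using other letters. We will see that this defines a linear map $\varphi_\sigma:R\to Z_\sigma$. For $\mathfrak p\in\operatorname{Spec}Z_\sigma$ put
$$P(\sigma,\mathfrak p)=\{r\in R:\varphi_\sigma(RrR)\subseteq\mathfrak p\},\qquad P_\sigma=P(\sigma,0).$$

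**Theorem A.** *As $\sigma$ ranges over heaps on subsets of $[n]$, the map $(\sigma,\mathfrak p)\mapsto P(\sigma,\mathfrak p)$ is a bijection*
$$\bigsqcup_\sigma\operatorname{Spec}Z_\sigma\longrightarrow\operatorname{Spec}R.$$
*The ideal $P(\sigma,\mathfrak p)$ is graded if and only if $\mathfrak p=0$. It is primitive if and only if $\mathfrak p$ is maximal. In that case it is the annihilator of exactly one simple left module up to isomorphism, namely the module $V(\sigma,\mathfrak p)$ of Section 5.*

Heaps on $A$ correspond to orderings of $A$, with blocks corresponding to maximal decreasing runs (Lemma 4.1). This gives the parametrization in the abstract. It also shows that $R$ has exactly $\sum_{j=0}^n n!/j!$ graded primes.

**Theorem B.** *The Jacobson radical of $R$ is nilpotent. It is the intersection of the $n!$ ideals $P_\sigma$ with $\sigma$ a heap on $[n]$.*

**Theorem C.** *The minimal primes of $R$ are the ideals $P_\sigma$, where $\sigma$ is an ordered partition of $[n]$ into blocks of size at most two in which the hulls of any two consecutive blocks meet.*

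For $n=1,\dots,5$ there are therefore $1,1,2,6,20$ minimal primes.

### Method

Our method resembles the construction by Abram, Reutenauer and Saliola [ARS] of primitive idempotents in the stylic algebra, a finite-dimensional quotient of $R$. They run through the idempotent generators $a$ in a fixed order and choose either $a$ or $1-a$. The resulting products are nonzero by triangularity, have one-dimensional corners, and absorb suitable column words.

The plactic monoid has no nontrivial idempotents; we apply an ordered binary splitting to numerical invariants of words. Forgetting an invariant plays the role of $a$, and the kernel of forgetting plays the role of $1-a$. The result is a finite filtration of $R$ whose layers act by sums of explicit rank-one operators. Each relevant layer contains an element that has a commutative corner and absorbs column words.

The invariants come from the tropical representation of Johnson and Kambites [JK]. The combinatorics of Section 4 is that of Reading's noncrossing arc diagrams [Re]. Lemma 4.2 is modelled on their relation to semibricks [As, Mi], and is proved directly.

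Besides [JK] and textbook ring theory, we use two standard facts [Lo, Chapter 5]. The element $z=n\,(n-1)\cdots1$ is central, and every word containing $z$ as a subsequence lies in $z\,\mathrm{Pl}_n$.

## 2. Tropical invariants

Order $\mathbb Z^2$ componentwise. The *content* of a cell $a=(i,j)$ is $\operatorname{ct}a=j-i$. A *shape* is a finite order-convex set of cells with contents in $[n-1]$, taken up to translation by multiples of $(1,1)$. Connected shapes are nonempty connected skew diagrams, and there are finitely many. *Ideals* and *filters* of a shape are its lower and upper sets.

For $\mu\in\mathbb Z^n$ and a shape $M$, put
$$g_h(\mu)=\mu_h-\mu_{h+1},\qquad g_M=\sum_{a\in M}g_{\operatorname{ct}a}.$$
We evaluate these functions on words through their weights.

A *timing* of $M$ in a word $x$ is an order-preserving map $\theta:M\to\{0,\dots,|x|\}$. Its *gain* is
$$\sum_{a\in M}g_{\operatorname{ct}a}\big(\text{the prefix of }x\text{ of length }\theta(a)\big).$$
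Let $F_M(x)$ be the maximum gain. Then $F_M\ge\max(0,g_M)$, and $F_M$ is additive over connected components. Restricting timings gives, for every ideal $U$,
$$F_M\le F_U+F_{M\setminus U}.\tag{1}$$

**Proposition 2.1** (Johnson–Kambites). *Two words are equal in $\mathrm{Pl}_n$ if and only if they have the same weight and the same $F_M$ for all connected shapes $M$.*

*Proof.* Order the $k$-subsets of $[n]$ by comparing their increasing lists termwise. For $P\le Q$, consider the maximum, over chains $P\le S_1\le\dots\le S_{|x|}\le Q$, of the number of $i$ such that $S_i$ contains the $i$th letter of $x$. By [JK, Lemma 2.2 and Theorem 2.8], these maxima, for all $k,P,Q$, form a complete set of plactic invariants.

The $k$-subsets correspond to the ideals of the rectangle $[1-k,0]\times[1,n-k]$: adding a cell of content $h$ replaces $h$ by $h+1$. Chains correspond to timings of the shape $M$ between $P$ and $Q$, and the maximum equals $\sum_{h\in Q}|x|_h+F_M(x)$. Every connected shape has a diagonal translate inside one of these rectangles. ∎

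For ideals $U\subseteq U'$ of $M$, define
$$T_M(x)_{U,U'}=F_{U'\setminus U}(x)+g_{M\setminus U'}(x).$$
This is the maximum gain among timings equal to $0$ on $U$ and to $|x|$ outside $U'$. In particular it is at most $F_M(x)$. Set the entry to $-\infty$ if $U\not\subseteq U'$. Cutting a timing at the end of $x$ gives
$$T_M(xy)_{U,U''}=\max_{U'}\big(T_M(x)_{U,U'}+T_M(y)_{U',U''}\big).\tag{2}$$
So $T_M$ is multiplicative for the max-plus product, and $F_M(xy)\le F_M(x)+F_M(y)$.

Replacing two timings by their pointwise maximum and minimum preserves the sum of their gains. Hence $T=T_M(x)$ satisfies
$$T_{\emptyset,M}+T_{U,U'}\le T_{\emptyset,U'}+T_{U,M}.\tag{3}$$

## 3. A filtration of $R$

Let $M$ be a connected shape. Let $L_M$ be the vector space whose basis consists of the order-reversing integer functions $\xi$ on the ideals of $M$ with $\xi(M)=0$. The *level* of $\xi$ is $\xi(\emptyset)\ge0$.

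The max-plus product $T_M(x)\xi$ is another such function, and its level is at least $g_M(x)+\xi(\emptyset)$. Define
$$x\xi=\begin{cases}T_M(x)\xi&\text{if its level equals }g_M(x)+\xi(\emptyset),\\ \text{the zero vector}&\text{otherwise.}\end{cases}$$
By (2), this makes $L_M$ an $R$-module.

For $c\ge0$, let $v_c$ be the basis vector of level $c$ that vanishes on all nonempty ideals. Let $\ell_c$ be the functional equal to $1$ on basis vectors of level $c$ and to $0$ on the others.

For a set $W$ of connected shapes, put $L_W=\bigotimes_{M\in W}L_M$, with words acting diagonally. Levels now lie in $\mathbb N^W$, and $v_c,\ell_c$ denote the tensor products. Each level is finite-dimensional, and level $0$ is spanned by $v_0$. Writing $g=(g_M)_{M\in W}$ and $F=(F_M)_{M\in W}$, we have
$$\ell_c(xv_{c'})=\begin{cases}1&\text{if }c=c'+g(x)\text{ and }F(x)\le c,\\0&\text{otherwise.}\end{cases}\tag{4}$$

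For $c\ge F(x)$, define a rank-one operator on $L_W$ by
$$E_W(x,c)\,\xi=\ell_c(x\xi)\;xv_{c-g(x)}.$$
It is the tensor product of the operators $E_M(x,c_M)$. Call it *strict* if
$$c_M<F_U(x)+F_{M\setminus U}(x)$$
for every $M\in W$ and every nonempty proper ideal $U$ of $M$.

For a single shape, with $T=T_M(x)$, define basis vectors $\rho,\eta$ by
$$\rho(\emptyset)=c,\quad\rho(U)=T_{U,M}\ \ (U\ne\emptyset),\qquad \eta(M)=0,\quad\eta(U)=c-T_{\emptyset,U}\ \ (U\ne M).$$
Then $E_M(x,c)$ sends a basis vector $\xi$ to $\rho$ if $\xi\le\eta$ and $\xi(\emptyset)=\eta(\emptyset)$, and kills it otherwise. This has two consequences.

* Distinct operators $E_W(x,c)$ are linearly independent, by triangularity in $\eta$.
* For $x$ of fixed weight, $E_M(x,c)$ determines, and is determined by, $c$ and the values $F_S(x)$ on the proper ideals and proper filters $S$ of $M$. So, for fixed weight, strictness depends only on the operator.

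**Lemma 3.1.** *Let $x,x'$ have the same weight and the same $F_S$ for all connected shapes $S$ with $|S|<|M|$. Suppose $F_M(x)\le F_M(x')$. Then $x-x'$ acts on $L_M$ as*
$$\sum_{F_M(x)\le c<F_M(x')}E_M(x,c),$$
*and every term is strict.*

*Proof.* The matrices $T=T_M(x)$ and $T_M(x')$ agree except at $(\emptyset,M)$. Take a basis vector $\xi$ and put $c=g_M(x)+\xi(\emptyset)$. If $T_{\emptyset,U}+\xi(U)>c$ for some $U\ne M$, then $x$, $x'$ and the displayed sum all kill $\xi$.

Otherwise $x$ kills $\xi$ exactly when $c<F_M(x)$, and likewise for $x'$. If neither kills it, the images agree. In the remaining range $F_M(x)\le c<F_M(x')$, inequality (3) for $x'$ gives
$$T_{U,U'}+\xi(U')\le T_{U,M}+T_{\emptyset,U'}+\xi(U')-F_M(x')\le T_{U,M}$$
for $\emptyset\ne U\subseteq U'\ne M$. Thus $x\xi=\rho=E_M(x,c)\xi$. Strictness follows from (1) for $x'$. ∎

List the connected shapes as $M_1,\dots,M_m$ in weakly decreasing size. Order sets of shapes totally: $W'\prec W$ if the first shape in their symmetric difference belongs to $W$.

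**Proposition 3.2.** *Let $r=\sum a_xx\in R$ be homogeneous and nonzero. Then $rL_W\ne0$ for some $W$. For the least such $W$:*

1. *no member of $W$ is a proper ideal or proper filter of another;*
2. *$r$ acts on $L_W$ as a finite linear combination of strict operators $E_W(x,c)$ with $a_x\ne0$.*

*Proof.* Let $\mathsf S_j$ be the quotient of $\mathrm{Pl}_n$ that remembers only the weight and the $F_{M_i}$ with $i>j$. It is a monoid by (2), and $\mathsf S_0=\mathrm{Pl}_n$ by Proposition 2.1. Write $[x]_j$ for the class of $x$. Choose an integer $c^*$ exceeding every $F_M(x)$ with $a_x\neq0$.

We construct $W_j\subseteq\{M_1,\dots,M_j\}$ such that
$$r_j:=\sum_xa_x\,x|_{L_{W_j}}\otimes[x]_j\ \in\operatorname{End}(L_{W_j})\otimes\Bbbk[\mathsf S_j]$$
is nonzero and satisfies
$$r_j=\sum_xa_x\sum_{c:\ F_M(x)\le c_M<c^*}E_{W_j}(x,c)\otimes[x]_j,\tag{5}$$
with all non-strict terms cancelling. Start with $W_0=\emptyset$.

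Given $W_{j-1}$, collect terms in (5) as $r_{j-1}=\sum_EE\otimes s_E$ with distinct operators $E$. Put $M=M_j$.

*Case 1: some $s_E$ has nonzero image in $\Bbbk[\mathsf S_j]$.* Put $W_j=W_{j-1}$. All the requirements persist.

*Case 2: every $s_E$ has image zero.* Put $W_j=W_{j-1}\cup\{M\}$. Each $s_E$ is a combination of differences of elements in the same fibre of $\mathsf S_{j-1}\to\mathsf S_j$. By Lemma 3.1, the linear maps
$$[x]_{j-1}\mapsto x|_{L_M}\otimes[x]_j,\qquad [x]_{j-1}\mapsto\sum_{F_M(x)\le c<c^*}E_M(x,c)\otimes[x]_j$$
agree on such differences and produce only strict terms there. This proves (5), and linear independence gives the cancellation. Within a fibre, elements are distinguished by $F_M$, while $E_M(x,c)$ depends only on $c$. So the second map is injective on the span of the classes occurring in $r$, by triangularity. Hence $r_j\ne0$.

If $M$ is a proper ideal or filter of a member of $W_{j-1}$, then $E$ determines $F_M(x)$. Each $s_E$ then has at most one term in each fibre, so Case 1 occurs.

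Thus $W=W_m$ satisfies $rL_W\ne0$ and both assertions. It remains to see that $W$ is least. Let $W'\prec W$, with first difference $M_j$. Then Case 2 occurred at step $j$, and $L_{W'}$ is the tensor product of $L_{W_{j-1}}$ with an $\mathsf S_j$-module. So $rL_{W'}=0$. ∎

Let $I_W$ be the span of the homogeneous elements that kill $L_{W'}$ for all $W'\prec W$. Define $I_W^+$ in the same way with $W'\preceq W$. These ideals form a finite chain from $R$ to $0$, with layers $I_W/I_W^+$. By definition:

> $(\ast)$ Two elements of $I_W$ of the same weight that act identically on $L_W$ are congruent modulo $I_W^+$.

**Lemma 3.3.** *Suppose $E_W(x,c)$ and $E_W(x',c')$ are strict, $u$ is a word, and $E_W(x,c)\,u\,E_W(x',c')\ne0$. Then*
$$\delta(S)=F_S(x')+g_S(xu)-F_S(x)$$
*is positive on nonempty proper ideals of members of $W$, and negative on their nonempty proper filters.*

*Proof.* By (4), $c=c'+g(xu)$ and $F(xux')\le c$. Let $U$ be a nonempty proper ideal of $M\in W$, and put $Q=M\setminus U$. By (2),
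$$F_U(x)+g_Q(xu)+F_Q(x')\le c_M.$$
Strictness gives $c_M<F_U(x)+F_Q(x)$, so $\delta(Q)<0$. It also gives $c_M<F_U(x')+F_Q(x')+g_M(xu)$, so $\delta(U)>0$. ∎

## 4. Heaps and arcs

An *arc* $(p,q)$ is a connected shape with exactly one cell of each content $p,\dots,q-1$. We name its cells by their contents. An interior point $h$, with $p<h<q$, is *above* the arc if cell $h$ is smaller than cell $h-1$, and *below* it otherwise. The endpoints and these sides determine the arc, and all choices of sides occur.

The cells $a,\dots,b-1$ form an ideal exactly when $a$ is $p$ or above, and $b$ is $q$ or below. For filters, interchange "above" and "below". The function $g$ of this set of cells is $\mu\mapsto\mu_a-\mu_b$.

For an ordered partition $\sigma$ of $[n]$, let $W(\sigma)$ consist of the arcs joining consecutive elements of each block. Points of earlier blocks lie above such an arc, and points of later blocks lie below. A word is $\sigma$-balanced precisely when $g_M=F_M=0$ on it for all $M\in W(\sigma)$. In particular, $\varphi_\sigma$ is well defined on $R$.

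**Lemma 4.1.** *Two ordered partitions have the same arcs if and only if they define the same heap. Splitting a permutation into its maximal decreasing runs is a bijection from permutations of $[n]$ to heaps on $[n]$.*

*Proof.* The arcs record exactly the blocks and the relative order of blocks whose hulls meet. Any two linear extensions of a finite poset are connected by adjacent swaps of incomparable elements. This proves the first claim.

For the second, we need a unique representative of each heap in which no block lies entirely to the left of its predecessor. Swapping offending pairs terminates, so such a representative exists.

In such a representative, suppose $B_s$ with $s>1$ can be moved to the front. Its hull misses all earlier hulls, and it lies to the right of $B_{s-1}$. If it lay to the left of $B_1$, we would have $B_{r+1}<B_s<B_r$ for some $r$, which is excluded. So $B_1$ is the leftmost block that can be moved to the front. Uniqueness follows by induction. ∎

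**Lemma 4.2.** *If $I_W^2\not\subseteq I_W^+$, then $W=W(\sigma)$ for a heap $\sigma$ on $[n]$.*

*Proof.* Proposition 3.2 and Lemma 3.3 give the following property.

> $(\dagger)$ If a nonempty shape $S$ is an ideal of $M\in W$ and a filter of $M'\in W$, then $S=M=M'$.

Suppose $M\in W$ has two cells of equal content. By convexity, $S=\{a\in M:a+(1,1)\in M\}$ is a nonempty proper ideal, and $S+(1,1)$ is a filter. This contradicts $(\dagger)$. So $W$ consists of arcs.

Two distinct arcs of $W$ cannot share a left endpoint: their longest common initial segment would be an ideal of one and a filter of the other. The same holds for right endpoints. So the arcs join consecutive elements of the blocks of a set partition.

For a block $B$ and an integer $h$ in its hull, let $s_B(h)$ be $0$ if $h\in B$, $1$ if $h$ is above an arc of $B$, and $-1$ if it is below one. Suppose the hulls of $B\ne B'$ meet. On their intersection, $s_B-s_{B'}$ is nonzero at the left endpoint.

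We claim that this difference does not change sign. Otherwise, after possibly interchanging the blocks, there are $a<b$ with
$$s_B(a)>s_{B'}(a),\qquad s_B(b)<s_{B'}(b),\qquad s_B(h)=s_{B'}(h)\ne0\quad(a<h<b).$$
The cells $a,\dots,b-1$ then form an ideal of an arc of $B$ and a filter of an arc of $B'$, contrary to $(\dagger)$.

Write $B\to B'$ if the hulls of these distinct blocks meet and $s_B\le s_{B'}$ on the intersection. A shortest directed cycle has no chord. Since interval graphs are chordal, it has length three. The largest of the three minima lies in all three hulls, so the three functions $s_B$ agree there. But exactly one of them vanishes there. Hence there is no cycle, and any linear extension of $\to$ gives the required $\sigma$. ∎

## 5. The simple modules

Fix $\sigma=(B_1,\dots,B_d)$ on $[n]$. Write $W=W(\sigma)$, $L=L_W$ and $\varphi=\varphi_\sigma$. Let $\Lambda=\ker g$ be the lattice of weights constant on blocks. We identify $Z_\sigma$ with its group algebra, with basis $t^\mu$. Put
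$$\Gamma=\Gamma_\sigma=\{\mu\in\Lambda\cap\mathbb N^n:g_U(\mu)\ge0\text{ for all ideals }U\text{ of arcs of }\sigma\}.$$
The inequalities say that $\mu_h\ge\mu_p$ for $h$ above an arc $(p,q)$, and $\mu_h\le\mu_p$ for $h$ below it.

Define $\pi\in\Gamma$ by $\pi_h=d+1-s$ for $h\in B_s$. Then $g_U(\pi)>0$ for every nonempty proper ideal $U$ of an arc. The monoid $\Gamma$ generates $\Lambda$ and determines the heap. Moreover $\varphi(R)\subseteq\Bbbk[\Gamma]$, because $g_{M\setminus U}\le F_M$.

The *column* of a set is its decreasing word. For $\mu\in\Gamma$, let $\kappa_\mu$ be the product of the columns of the sets $\{h:\mu_h\ge i\}$, for $i=1,2,\dots$. It has weight $\mu$. Put $K=\kappa_\pi$.

**Lemma 5.1.** *We have $F(\kappa_\mu)=0$ for $\mu\in\Gamma$. For each $M\in W$ there are columns $C_M,D_M$ such that*
$$g(C_M)=F(C_M)=1_M,\qquad g(D_M)=-1_M,\qquad F(D_M)=0,$$
*and $\operatorname{wt}(C_MD_M)\in\Gamma$. Here $1_M\in\mathbb Z^W$ is a coordinate vector.*

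*Proof.* Consider the column of a set $X$, and let $N_h(i)$ count the letters $h$ in its prefix of length $i$. A timing $\theta$ of an arc $(p,q)$ has gain
$$N_p(\theta(p))+\sum_{p<h<q}\big(N_h(\theta(h))-N_h(\theta(h-1))\big)-N_q(\theta(q-1)).$$

If $X$ contains no point below the arc, every middle term is nonpositive. The gain is then at most $1$, and at most $0$ if $p\notin X$.

Suppose instead that $X$ contains $p$, $q$ and all points above the arc. The gain is the sum of $N_h(\theta(h))-N_{h'}(\theta(h'-1))$ over consecutive elements $h<h'$ of $X\cap[p,q]$. The points between $h$ and $h'$ are below the arc, so $\theta(h)\le\theta(h'-1)$. As $h'$ precedes $h$ in the column, each summand is nonpositive.

These two cases cover every column of $\kappa_\mu$. For $M=(p,q)$ in $B_s$, let $C_M$ and $D_M$ be the columns of
$$B_1\cup\dots\cup B_{s-1}\cup\{h\in B_s:h\le p\},\qquad B_1\cup\dots\cup B_{s-1}\cup\{h\in B_s:h\ge q\}.$$
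The same two cases give the stated values. ∎

In particular, $\kappa_\mu v_0=v_0$ and $\ell_0\kappa_\mu=\ell_0$.

**Lemma 5.2.** *Fix $c\in\mathbb N^W$. For large $N$, the word $K^N$ sends every basis vector of level $c$ to $v_c$. There are words $\hat C_c,\hat D_c$, shifting levels by $c$ and $-c$ respectively, with*
$$\hat C_cv_0=v_c,\qquad\ell_0\hat D_c=\ell_c.$$

*Proof.* All entries of $T_M(K)$ are nonpositive and $g_M(K)=0$, so $K$ kills no basis vector. For $U\ne\emptyset$, the value $(K^N\xi)(U)$ is a maximum over chains $U=U_0\subseteq\dots\subseteq U_N$. Chains ending at $M$ contribute at most $0$. The other chains use at least $N-n$ negative diagonal entries. So the value is $0$ for large $N$.

Now take $\hat C_c=K^N\prod_MC_M^{c_M}$ and $\hat D_c=\big(\prod_MD_M^{c_M}\big)K^N$, and apply (4) and Lemma 5.1. ∎

The ideal $P_\sigma$ is graded, since $\varphi$ preserves weights. Lemma 5.2 gives
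$$\ell_c(rv_{c'})=0\quad\text{for all homogeneous }r\in P_\sigma\text{ and all }c,c'.\tag{6}$$

Let $\mathfrak p\in\operatorname{Spec}Z_\sigma$, and let $\mathbb F$ be the fraction field of $Z_\sigma/\mathfrak p$. Twist the action on $\mathbb F\otimes L$ by multiplying the action of $x$ by $\prod_Bt_B^{|x|_{\min B}}$. Define $V(\sigma,\mathfrak p)$ to be the $\mathbb F\otimes R$-submodule generated by $v_0$, modulo its largest submodule contained in $\ker\ell_0$.

In this module, $\ell_0(rv_0)=\varphi(r)\bmod\mathfrak p$. Its annihilator in $R$ is therefore $P(\sigma,\mathfrak p)$. For a heap on a subset $A$, use the same construction for the alphabet $A$ and let the other letters act as zero.

**Proposition 5.3.** *The module $V=V(\sigma,\mathfrak p)$ is simple over $\mathbb F\otimes R$, with endomorphism ring $\mathbb F$. Hence $P(\sigma,\mathfrak p)$ is prime. If $\mathfrak p$ is maximal, then $V$ is simple over $R$.*

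*Proof.* Let $0\ne\xi\in V$. Some word $u$ has $\ell_0(u\xi)\ne0$. For large $N$ we have $K^Nu\xi=\sum a_cv_c$ with $a_0\ne0$. Choose $c$ maximal with $a_c\ne0$. The word $\hat D_c$ kills every level $c'\not\ge c$, so it sends this sum to a nonzero multiple of $v_0$. Thus $V$ is simple.

An endomorphism sends $v_0$ to an eigenvector of $K$ with nonzero eigenvalue, hence to a combination of the $v_c$. This combination is killed by every $\hat D_c$ with $c\ne0$. The preceding argument shows that it is a multiple of $v_0$.

If $rRr'$ annihilates $V$, so does $r(\mathbb F\otimes R)r'$. Simplicity then forces $r$ or $r'$ to annihilate $V$. So the annihilator is prime.

Finally, let $\mathfrak p$ be maximal. Then $\mathbb F$ is finite over $\Bbbk$, so the $t^\mu$ with $\mu\in\Gamma$ generate it as an algebra. Since $\kappa_\mu$ acts on $\mathbb Fv_0$ by $t^\mu$, the submodule $R\xi$ contains $\mathbb Fv_0$ and equals $V$. ∎

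## 6. Proof of Theorem B

Let $W=W(\sigma)$. Proposition 3.2 and (6) show that
$$I_WP_\sigma I_W\subseteq I_W^+.\tag{7}$$
Indeed, for homogeneous $r\in P_\sigma$, the operator $E_W(x,c)\,r\,E_W(x',c')$ contains the factor $\ell_c(xrx'v_{c'-g(x')})=0$.

Let $\mathcal N$ be the intersection of the $P_\sigma$ over heaps on $[n]$. By (7) and Lemma 4.2,
$$(\mathcal N\cap I_W)^3\subseteq\mathcal N\cap I_W^+$$
for every set $W$ of connected shapes. The filtration is finite, so $\mathcal N$ is nilpotent and lies in the Jacobson radical.

Conversely, the maximal ideals $\mathfrak m$ of $Z_\sigma$ intersect in zero. So $P_\sigma$ is the intersection of the primitive ideals $P(\sigma,\mathfrak m)$, and contains the radical. ∎

## 7. Proof of Theorem A

Let $P$ be prime. Since $nR(n-1)R\cdots R1\subseteq zR$, a prime containing $z$ contains a letter. Factoring out the letters in $P$ gives the plactic algebra on the remaining alphabet. Also, for a heap on $A$, the letters outside $P(\sigma,\mathfrak p)$ are exactly those of $A$, because the column of $A$ is balanced. We may therefore assume $z\notin P$ and consider only heaps on $[n]$.

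Choose $W$ with $I_W\not\subseteq P$ and $I_W^+\subseteq P$. By primeness and Lemma 4.2, $W=W(\sigma)$ for a heap $\sigma$. By (7), $P_\sigma\subseteq P$. Fix a homogeneous $b\in I_W\setminus P$, and use the notation of Section 5. Actions on $L$ below are untwisted.

**Step 1. Some homogeneous $\varepsilon\in I_W$ acts on $L$ as the projection $v_0\ell_0$.**

Since $b\notin P_\sigma$, there are words $u,w$ with $\ell_0(ubwv_0)\ne0$. The element $ubw$ preserves levels. By Proposition 3.2 it kills all but finitely many levels. So for large $N$, the element $b'=K^NubwK^N$ acts as a finite sum $\sum a_cv_c\ell_c$ with $a_0\ne0$. Choose $c$ maximal with $a_c\ne0$, and put
$$\varepsilon=a_c^{-1}\hat D_c\,b'\,\hat C_c.$$
This fixes $v_0$ and, by maximality, kills every nonzero level.

Let $\nu$ be the weight of $\varepsilon$. Then $\varphi(\varepsilon)=t^\nu$, so $\nu\in\Gamma$.

**Step 2. For every $\mu\in\Gamma$, we have $\varepsilon\kappa_\mu\notin P$.**

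Fix an expansion of $b|_L$ into strict operators. For words $u_1,\dots,u_l$, the element $y=bu_1b\cdots u_lb$ acts as a linear combination of nonzero products
$$E_W(x_0,c_0)\,u_1\,E_W(x_1,c_1)\cdots u_l\,E_W(x_l,c_l).$$
By (4) and Lemma 5.2, such a product is the action of
$$y'=x_0\,\hat C_{c_0-g(x_0)}\,\varepsilon\,\hat D_{c_l}\,x_l.$$
The possible elements $y'$ form a finite set independent of $l$ and of the $u_i$.

Put $\lambda=\operatorname{wt}y-\operatorname{wt}y'$. Comparing level shifts gives $g(\lambda)=0$. Let $U$ be a nonempty proper ideal of an arc. Summing the $l$ inequalities $\delta(U)\ge1$ of Lemma 3.3 gives
$$g_U(\lambda)\ge l-\text{const},$$
with a constant independent of $l$ and of the $u_i$.

Thus we can fix $l$ so large that, for any $u_1,\dots,u_l$, all the weights $\lambda'=\lambda-\mu+s(1,\dots,1)$ lie in $\Gamma$ once $s$ is large enough. The word $z$ acts as the identity on $L$, since all $F_S(z)$ and $g_S(z)$ vanish. By $(\ast)$, $z^sy$ is congruent modulo $I_W^+$ to a linear combination of the elements
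$$x_0\,\hat C_{c_0-g(x_0)}\;\varepsilon\kappa_\mu\,\kappa_{\lambda'}\;\hat D_{c_l}\,x_l.$$

If $\varepsilon\kappa_\mu\in P$, then $z^sy\in P$. As $z$ is central and $z\notin P$, this gives $y\in P$. Hence $(bR)^lb\subseteq P$, contradicting $b\notin P$.

**Step 3. We have $P=P(\sigma,\mathfrak p)$ for some $\mathfrak p$.**

Define a linear map $e:\Bbbk[\Gamma]\to I_W$ by $e(t^\mu)=\varepsilon\kappa_\mu$. By $(\ast)$, modulo $I_W^+$ we have
$$\kappa_\mu e(f)\equiv e(t^\mu f),\qquad e(f)\,r\,e(f')\equiv e\big(t^\nu f\,\varphi(r)\,f'\big).\tag{8}$$
So $\mathfrak p_0=\{f:e(f)\in P\}$ is an ideal of $\Bbbk[\Gamma]$. By Step 2 it contains no monomial. It is prime, since $ff'\in\mathfrak p_0$ implies $e(f)Re(f')\subseteq P$.

The ring $Z_\sigma$ is obtained from $\Bbbk[\Gamma]$ by inverting the monomials. Hence $\mathfrak p_0=\mathfrak p\cap\Bbbk[\Gamma]$ for a unique prime $\mathfrak p$ of $Z_\sigma$. By (8),
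$$\varepsilon r\varepsilon\in P\iff\varphi(r)\in\mathfrak p.\tag{9}$$
Since $\varepsilon\notin P$, primeness gives $r\in P$ if and only if $\varepsilon RrR\varepsilon\subseteq P$. Thus $P=P(\sigma,\mathfrak p)$.

If $P$ is graded, then so is $\mathfrak p_0$. Having no monomials, it is then zero, and $\mathfrak p=0$.

**Step 4. The pair $(\sigma,\mathfrak p)$ is unique.**

Suppose also $P=P(\tau,\mathfrak q)$. Let $V=V(\tau,\mathfrak q)$, with scalar field $\mathbb F$. By (8), the identity $\varepsilon r\varepsilon r'\varepsilon=\varepsilon r'\varepsilon r\varepsilon$ holds on $V$ for all $r,r'\in\mathbb F\otimes R$.

If $\varepsilon\xi_1,\varepsilon\xi_2$ were independent, the density theorem would give $r,r'$ with
$$r\varepsilon\xi_1=\xi_2,\qquad r'\varepsilon\xi_2=\xi_1,\qquad r'\varepsilon\xi_1=0,$$
violating that identity. So $\varepsilon$ has rank one on $V$, say $\varepsilon\xi=\psi(\xi)\xi_0$. By (9),
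$$\Gamma_\sigma=\{\operatorname{wt}x:x\text{ a word with }\psi(x\xi_0)\ne0\}.$$

In $V$, write $\xi_0=r_1v_0$ and choose $r_2$ with $r_2\xi_0=v_0$. Then $\psi(x\xi_0)=\ell_0(r_2\varepsilon xr_1v_0)$. So $\Gamma_\sigma$ lies within bounded distance of $\Gamma_\tau$.

Conversely, $\psi(r_3v_0)\ne0$ for some $r_3$. Then $\psi(r_3\kappa_\mu r_2\xi_0)\ne0$ for all $\mu\in\Gamma_\tau$. So $\Gamma_\tau$ lies within bounded distance of $\Gamma_\sigma$.

Both sets consist of all integer points of a closed cone. Hence $\Gamma_\sigma=\Gamma_\tau$, and $\sigma=\tau$ as heaps. Finally,
$$\varphi(r\,e(f)\,r')=\varphi(r)\,t^\nu f\,\varphi(r'),$$
so $e(f)\in P(\sigma,\mathfrak q)$ exactly when $f\in\mathfrak q$. Therefore $\mathfrak q=\mathfrak p$.

**Step 5. Simple modules.**

Let $V'$ be a simple $R$-module with annihilator $P$. By (8), the nonzero space $\varepsilon V'$ is a $\Bbbk[\Gamma]$-module, with $t^\mu$ acting as $\kappa_\mu$. Its annihilator is $\mathfrak p_0$, and $\varepsilon r$ acts on it as $t^\nu\varphi(r)$.

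For $0\ne\xi\in\varepsilon V'$ we have $\varepsilon R\xi=\varepsilon V'$. So this $\Bbbk[\Gamma]$-module is simple. Hence $\mathfrak p_0$ is maximal, and so is $\mathfrak p$.

On $V=V(\sigma,\mathfrak p)$, the image of $\varepsilon$ is $\mathbb Fv_0$. Thus $r\varepsilon\in P$ exactly when $rv_0=0$, and
$$(R\varepsilon+P)/P\cong Rv_0=V.$$
The module $V'$ is a nonzero quotient of this simple module, so $V'\cong V$. Together with Proposition 5.3, this completes the proof. ∎

## 8. Proof of Theorem C

By Theorem B, every prime contains some $P_\sigma$ with $\sigma$ a heap on $[n]$. These ideals are distinct by Theorem A. We must find the minimal ones.

### Necessity

Suppose two consecutive blocks of $\sigma$ have disjoint hulls. Unite them to obtain $\tau$. Then $W(\tau)$ is $W(\sigma)$ with one extra arc. Apply (6) for $\tau$, with levels zero on the old arcs and sufficiently large on the new arc. By (4), $\varphi_\sigma$ vanishes on $P_\tau$. So $P_\tau\subsetneq P_\sigma$.

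Suppose next that a block $B$ has three consecutive elements $p<h<q$. Replace $B$ by the two blocks $(\{h\},B\setminus\{h\})$ to obtain $\tau$. The arcs $Q=(p,h)$ and $U=(h,q)$ are replaced by one arc $M$, with ideal $U$ and filter $Q$. On words whose weight is constant on the blocks of $\sigma$,
$$\max(F_U,F_Q)\le F_M\le F_U+F_Q.$$
Such a word is therefore $\sigma$-balanced exactly when it is $\tau$-balanced. Since $P_\tau$ is graded, again $P_\tau\subsetneq P_\sigma$.

### Sufficiency

Let $\sigma=(B_1,\dots,B_d)$ satisfy the condition of the theorem, with $n\ge2$, and suppose $P_\tau\subseteq P_\sigma$. We show that $\tau=\sigma$.

Let $\pi,\pi'$ be the weights attached in Section 5 to $\sigma,\tau$. Write $\pi(\alpha)$ for the value of $\pi$ at the endpoints of an arc $\alpha$ of $\sigma$, and define $\pi'(\beta)$ likewise for arcs of $\tau$. We identify the two-element blocks of $\sigma$ with its arcs. The words $K,\kappa_\mu,C_\alpha,D_\alpha$ refer to $\sigma$. Below, $N$ is sufficiently large, and $O(1)$ denotes a bound depending only on $n$.

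For each arc $\alpha$ of $\sigma$, put $H_\alpha=C_\alpha D_\alpha$ and $G_\alpha=\kappa_{\operatorname{wt}H_\alpha}$. List the arcs as $\alpha_1,\dots,\alpha_a$. For $S\subseteq W(\sigma)$, set
$$w_S=K^NX_{\alpha_1}K^N\cdots X_{\alpha_a}K^N,\qquad X_\alpha=\begin{cases}H_\alpha&\alpha\in S,\\G_\alpha&\alpha\notin S.\end{cases}$$
Since $D_\alpha v_0=0$, only $w_\emptyset$ is $\sigma$-balanced. So $\sum_S(-1)^{|S|}w_S$ lies outside $P_\sigma$, and hence outside $P_\tau$. Choose words $x,y$ with
$$\sum_S(-1)^{|S|}\varphi_\tau(xw_Sy)\ne0.\tag{10}$$

The words $xw_Sy$ have equal weight, and the gain of a given timing varies by $O(1)$ among them. One of them is $\tau$-balanced. So every timing of an arc of $\tau$ in $w=xw_\emptyset y$ has gain at most $O(1)$.

Call the factor $w_S$ the *bulk*. A factor of the bulk of length $l$ has weight $l\pi/|K|+O(1)$. Call a timing of an arc of $\tau$ in $w$ *good* if its gain is at least $-O(1)$ and each cell is of one of three kinds:

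* *early*, timed at or before the start of the bulk;
* *central*, timed at its midpoint, rounded down;
* *late*, timed at or after its end.

If cells $i,\dots,j-1$ form a connected component of the central cells of a good timing, then
$$\pi_i=\pi_j.\tag{11}$$
Otherwise, moving that component to one end of the bulk would increase the gain by at least $N/2-O(1)$.

**Claim 1.** *Every arc $\alpha$ of $\sigma$ occurs, with the same sides, as a segment of an arc $\beta(\alpha)$ of $\tau$. Moreover, $\beta(\alpha)$ has a good timing whose central cells are exactly $\alpha$.*

*Proof.* By (10), there are two words $xw_Sy$, differing only in $X_\alpha$, of which exactly one is $\tau$-balanced. In the other, take an arc $\beta$ of $\tau$ with an optimal timing $\theta$ of positive gain.

Put $U_i=\{a:\theta(a)<i\}$. The $i$th letter contributes its value under $g_{\beta\setminus U_i}$ to the gain. The bulk therefore contributes
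$$\frac1{|K|}\sum_{i\text{ in the bulk}}g_{\beta\setminus U_i}(\pi)+O(1).$$
Let $U^-,U^+$ be the first and last ideals used in the bulk. Any increasing chain of ideals between them may be substituted there. Call an ideal between them *best* if it maximizes $g_{\beta\setminus U}(\pi)$. By optimality, any ideal used for at least $N/n$ letters of the bulk is best. There are such ideals $U\subseteq U'$ in the copies of $K^N$ just before and just after $X_\alpha$.

It follows that $g_{U'\setminus U}(\pi)=0$, and that every ideal of $U'\setminus U$ has $g(\pi)\ge0$. The same holds for each connected component. So the endpoints of each component form a block of $\sigma$, and its sides agree with those of $\sigma$. Thus every component is an arc of $\sigma$.

One of these components is $\alpha$. To see this, note that the cells of $U'\setminus U$ are precisely those timed in a suitable factor $K^iX_\alpha K^j$. If $\alpha$ were not a component, then $F_{U'\setminus U}$ would vanish on that factor, by Lemma 5.1. We could move all these cells to its start without lowering the gain. The new timing would have the same positive gain in the balanced word, which is impossible.

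Now $U\cup\alpha$ is also best. Use $U$ on the first half of the bulk and $U\cup\alpha$ on the second. This loses at most $O(1)$ and gives the required good timing. ∎

**Claim 2.** *If arcs $\alpha,\alpha'$ of $\sigma$ have meeting hulls and $\pi(\alpha)>\pi(\alpha')$, then $\pi'(\beta(\alpha))>\pi'(\beta(\alpha'))$.*

*Proof.* Write $\alpha=(i,j)$ and $\alpha'=(i',j')$. Let $\beta,\beta'$ and $\theta,\theta'$ be the arcs and timings from Claim 1. Suppose $\pi'(\beta)\le\pi'(\beta')$.

Put $b=\min(j,j')$. Cell $b-1$ is central in both timings. Let $b^*\ge b$ be least with
$$\pi'(\beta)\le\pi'_{b^*}\le\pi'(\beta').$$
The right endpoints of both $\beta$ and $\beta'$ satisfy this condition. So the points $b,\dots,b^*-1$ are interior to both arcs, and each lies on the same side of both.

If $b=j$, then $b$ is above $\alpha'$ and hence above $\beta'$. So $b<b^*$, the point $b$ is above both arcs, and cell $b$ is early in $\theta$. If $b=j'$, then similarly $b<b^*$, the point $b$ is below both arcs, and cell $b$ is late in $\theta'$.

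On cells $b,\dots,b^*-1$, replace $\theta$ by $\max(\theta,\theta')$ and $\theta'$ by $\min(\theta,\theta')$. The results are timings. At the left boundary this holds because $\theta$ and $\theta'$ agree on cell $b-1$. At the right boundary it holds because $b^*$ is an endpoint of $\beta$ or above it, and an endpoint of $\beta'$ or below it.

The sum of the gains is unchanged, and each gain is at most $O(1)$. So both new timings are good. If $b=j$, the new $\theta'$ has central component $i',\dots,j-1$. If $b=j'$, the new $\theta$ has central component $i,\dots,j'-1$. Either contradicts (11). ∎

Put $\lambda_s=\pi'(\beta(B_s))$ if $B_s$ is an arc, and $\lambda_s=\pi'_h$ if $B_s=\{h\}$. Consecutive hulls meet, so Claims 1 and 2 give
$$\lambda_1>\lambda_2>\dots>\lambda_d.$$

Suppose some arc $B_s=(i,j)$ has $\beta(B_s)$ starting at $p<i$. Choose such an arc with $i$ least. Let $p\in B_{s'}$, so that $s'\ne s$ and $\pi'_p=\lambda_s$.

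Consider the indices $r$ between $s'$ and $s$, excluding $s'$ and including $s$. The point $p$ is not interior to any such $B_r$. Otherwise Claim 1 would make $r-s'$ and $\lambda_s-\lambda_r$ have the same nonzero sign, whereas the $\lambda_r$ are decreasing.

The union of the hulls of these $B_r$ is an interval containing $i$ and avoiding $p$, so it lies to the right of $p$. It meets the hull of $B_{s'}$. Hence $B_{s'}$ is an arc with left endpoint $p$. Since $\pi'_p=\lambda_s\ne\lambda_{s'}$, the arc $\beta(B_{s'})$ starts to the left of $p$. This contradicts the choice of $i$.

The same argument applies to right endpoints. So $\beta(\alpha)=\alpha$ for every arc $\alpha$ of $\sigma$, and $\pi'$ takes the value $\lambda_s$ on $B_s$. Therefore $\tau=\sigma$. ∎
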